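# Short Proofs of Pinkus' Theorems on Hermitian Positive Definite Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a complex inner product space. Pinkus showed that, for $\dim H\ge3$, the kernel $f(\langle x,y\rangle)$ is Hermitian positive definite on $H$ exactly when $f(z)=\sum b_{k,\ell}z^k\bar z^\ell$ with all $b_{k,\ell}\ge0$. He also showed that such a kernel is strictly Hermitian positive definite exactly when $b_{0,0}>0$ and the set $\{k-\ell: b_{k,\ell}>0\}$ meets each arithmetic progression infinitely often. We give short proofs of both theorems. The first proof uses only the Cauchy–Schwarz inequality, a convolution and Taylor's formula, and it covers the case $\dim H=2$, which Pinkus left open. The second replaces the Skolem–Mahler–Lech Theorem, Laurent's theorem and the analysis of subgroups of $\mathbb Z^2$ by one application of the finiteness theorem for unit equations.

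## §1. Introduction

A kernel $K:Z\times Z\to\mathbb C$ is *Hermitian positive definite* if
$$\sum_{r,s=1}^n c_rK(x_r,x_s)\bar c_s\ge0 \tag{1.1}$$
for all finite families of points $x_r\in Z$ and scalars $c_r\in\mathbb C$. It is *strictly* so if the sum is positive whenever the points are distinct and the scalars are not all zero. We use the standard fact (Aronszajn [1]) that (1.1) holds if and only if $K(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for some map $\Phi$ from $Z$ into an inner product space. Inner products are linear in the first variable.

A function $f:\mathbb C\to\mathbb C$ is called (strictly) Hermitian positive definite on an inner product space $H$ if the kernel $f(\langle x,y\rangle)$ has that property. Let $\mathcal S$ be the set of functions
$$f(z)=\sum_{k,\ell=0}^\infty b_{k,\ell}z^k\bar z^\ell,\qquad b_{k,\ell}\ge0, \tag{1.2}$$
whose series converge for every $z$, and hence absolutely and locally uniformly. By the Schur Product Theorem, members of $\mathcal S$ are Hermitian positive definite on every $H$.

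The converse has a long history. Over the reals it goes back to Schoenberg [16] and Rudin [15], and Lu and Sun [11] showed that two dimensions suffice. Over the complex numbers it is due to Herz [8] when $\dim H=\infty$; see also FitzGerald, Micchelli and Pinkus [6]. Pinkus [13] proved it for $\dim H\ge3$. He applied the Lu–Sun theorem along every line in the plane, invoked an extension theorem for separately analytic functions, and then treated the imaginary part and the signs of the coefficients in turn.

In Section 2 we give a direct proof for $\dim H\ge2$ that needs neither of those two theorems. We have not found the two-dimensional case settled elsewhere. Its general plan is borrowed from the real theory: smooth the function, test it on matrices of rank two, and finish with Bernstein's estimate [3] for absolutely monotone functions. For this plan see Horn [9], who credits Loewner, and also Vasudeva [17] and Guillot, Khare and Rajaratnam [7]. The additional point is Lemma 2.4, which bounds each mixed derivative at a complex point by its value on the positive axis. This gives the expansion and the signs of its coefficients together.

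In Section 3 we prove the characterization of strictness from [13], whose real counterpart is in [12]. The original proof uses the Skolem–Mahler–Lech Theorem for points on one circle. It reduces the general case to that one through a theorem of Laurent [10] and a case analysis of cosets in $\mathbb Z^2$. We pass in one step to points whose ratios are roots of unity, where a geometric sum finishes the argument.

Section 3 is short, but it is not elementary. It quotes one deep result, the finiteness theorem for unit equations (Theorem 3.4). Like Laurent's theorem, this rests on Schmidt's Subspace Theorem. We show how to avoid it on circles and spheres, but we do not know how to avoid it in general. No result of [13] is assumed.

## §2. Hermitian Positive Definite Functions

Our aim in this section is the following theorem.

**Theorem 2.1.** *Let $H$ be a complex inner product space with $\dim H\ge2$. A function $f:\mathbb C\to\mathbb C$ is Hermitian positive definite on $H$ if and only if $f\in\mathcal S$.*

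The example $f(z)=|z|$ shows that dimension one must be excluded. Only necessity needs proof, and we may take $H=\mathbb C^2$. Let $\mathcal F$ be the set of Hermitian positive definite functions on $\mathbb C^2$. No regularity is assumed, so we begin with continuity. The argument is a variant of one in [13, Proposition 2.6].

**Lemma 2.2.** *Every $f\in\mathcal F$ is continuous.*

**Proof.** Write $f(\langle x,y\rangle)=\langle\Phi(x),\Phi(y)\rangle$. If $|z|\le t$, then $z$ is the inner product of two vectors in $\mathbb C^2$ of length $\sqrt t$, so $|f(z)|\le f(t)$ by Cauchy–Schwarz. Thus the restriction of $f$ to $[0,\infty)$ is nonnegative and nondecreasing. Fix a point $t>0$ at which this restriction is continuous.

Given $z\in\mathbb C$ and $h\ne0$, put
$$x=\bigl(z/\sqrt t,\ h/\sqrt{|h|}\bigr),\qquad y=\bigl(\sqrt t,\ \sqrt{|h|}\bigr),\qquad y_0=(\sqrt t,\ 0).$$
Then $f(z+h)-f(z)=\langle\Phi(x),\Phi(y)-\Phi(y_0)\rangle$, and Cauchy–Schwarz gives
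$$|f(z+h)-f(z)|^2\le f\bigl(|z|^2/t+|h|\bigr)\,\bigl(f(t+|h|)-f(t)\bigr).$$
As $h\to0$, the first factor stays bounded and the second tends to zero. ∎

Next we smooth $f$. Convolving over the multiplicative group keeps us inside $\mathcal F$.

**Lemma 2.3.** *Every $f\in\mathcal F$ is a locally uniform limit of functions in $\mathcal F$ that are $C^\infty$ on $\mathbb C\setminus\{0\}$.*

**Proof.** Let $\varphi\ge0$ be smooth, supported in $|a-1|\le\delta<1$, and of integral one with respect to area measure $dA$. Put
$$g(z)=\iint f(a\bar bz)\,\varphi(a)\varphi(b)\,dA(a)\,dA(b).$$
Since $a\bar b\langle x,y\rangle=\langle ax,by\rangle$, the form (1.1) for $g$ is a limit of Riemann sums, each of which is a form (1.1) for $f$. Hence $g\in\mathcal F$. For $z\ne0$, a change of variable gives
$$g(z)=|z|^{-2}\iint f(a\bar b)\,\varphi(a/z)\varphi(b)\,dA(a)\,dA(b),$$
which is smooth in $z$. By Lemma 2.2, $g\to f$ locally uniformly as $\delta\to0$. ∎

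For a function $g$ smooth on $\mathbb C\setminus\{0\}$, write
$$g_{k,\ell}=\frac1{k!\,\ell!}\,\frac{\partial^{k+\ell}g}{\partial z^k\,\partial\bar z^\ell}.$$
In the next lemma we use the second coordinate of $\mathbb C^2$ to differentiate and keep the first one free. The choice of weights that isolates a single monomial is taken from [6] and [13].

**Lemma 2.4.** *If $g\in\mathcal F$ is $C^\infty$ on $\mathbb C\setminus\{0\}$, then for all $k,\ell\ge0$,*
$$|g_{k,\ell}(z)|\le g_{k,\ell}(|z|),\qquad z\ne0.$$

**Proof.** Let $m=k+\ell$. The monomials $\zeta^i\bar\zeta^j$ with $i+j\le m$ are linearly independent functions on $\mathbb C$. So there are finitely many points $\zeta_p$ and weights $d_p$ such that, for $i+j\le m$, the sum $\sum_pd_p\zeta_p^i\bar\zeta_p^j$ is $1$ if $(i,j)=(k,\ell)$ and $0$ otherwise.

Write $g(\langle x,y\rangle)=\langle\Phi(x),\Phi(y)\rangle$. For $\varepsilon>0$, put $\Psi(v)=\sum_pd_p\Phi(v,\sqrt\varepsilon\,\zeta_p)$. When $v,w\ne0$, Taylor's formula at $v\bar w$ gives
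$$\begin{aligned}
\langle\Psi(v),\Psi(w)\rangle&=\sum_{p,q}d_p\,g(v\bar w+\varepsilon\zeta_p\bar\zeta_q)\,\bar d_q\\
&=\sum_{i+j\le m}\varepsilon^{i+j}g_{i,j}(v\bar w)\Bigl|\sum_pd_p\zeta_p^i\bar\zeta_p^j\Bigr|^2+O(\varepsilon^{m+1})\\
&=\varepsilon^mg_{k,\ell}(v\bar w)+O(\varepsilon^{m+1}).
\end{aligned}$$
Divide by $\varepsilon^m$ and let $\varepsilon\to0$. It follows that $g_{k,\ell}(v\bar w)$ is a Hermitian positive definite kernel on $\mathbb C\setminus\{0\}$. Now apply Cauchy–Schwarz with $v=z/\sqrt{|z|}$ and $w=\sqrt{|z|}$. ∎

**Proposition 2.5.** *If $g$ is as in Lemma 2.4 and $\varepsilon>0$, then $z\mapsto g(\varepsilon+z)$ belongs to $\mathcal S$.*

**Proof.** For real $\tau$ with $w+\tau z\ne0$, the chain rule gives
$$\frac1{m!}\frac{d^m}{d\tau^m}\,g(w+\tau z)=\sum_{k+\ell=m}g_{k,\ell}(w+\tau z)\,z^k\bar z^\ell. \tag{2.1}$$
Let $G$ be the restriction of $g$ to $(0,\infty)$. By (2.1) and Lemma 2.4,
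$$\frac{G^{(m)}(t)}{m!}=\sum_{k+\ell=m}g_{k,\ell}(t)\ge0.$$
So every derivative of $G$ is nonnegative and nondecreasing. The remainders in Taylor's formula for $G$ are then nonnegative, and
$$\sum_{m=0}^\infty\frac{G^{(m)}(t)}{m!}R^m\le G(t+R),\qquad t,R>0. \tag{2.2}$$
Taking $t=\varepsilon$ shows that $\sum_{k,\ell}g_{k,\ell}(\varepsilon)z^k\bar z^\ell$ defines a member of $\mathcal S$. We must show that its sum is $g(\varepsilon+z)$.

Both functions are continuous, so we may assume $z\notin\mathbb R$. The segment from $\varepsilon$ to $\varepsilon+z$ then avoids the origin and lies in the disc of radius $M=\varepsilon+|z|$. For $0\le\tau\le1$, we combine (2.1), Lemma 2.4 and (2.2) with $R=2|z|$ to get
$$\frac1{m!}\Bigl|\frac{d^m}{d\tau^m}\,g(\varepsilon+\tau z)\Bigr|\le|z|^m\,\frac{G^{(m)}(M)}{m!}\le2^{-m}\,G(M+2|z|).$$
Hence the Taylor series of $\tau\mapsto g(\varepsilon+\tau z)$ about $0$ converges at $\tau=1$ to $g(\varepsilon+z)$. By (2.1), this is the required identity. ∎

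**Proof of Theorem 2.1.** Let $f\in\mathcal F$. Lemmas 2.2 and 2.3 and Proposition 2.5 provide functions $f_\nu\in\mathcal S$ converging to $f$ locally uniformly. Their coefficients satisfy
$$0\le b^{(\nu)}_{k,\ell}\le R^{-k-\ell}\sup_\mu f_\mu(R)<\infty\qquad\text{for every }R>0.$$
Pass to a subsequence along which each $b^{(\nu)}_{k,\ell}$ converges, to $b_{k,\ell}\ge0$ say. Given $z$, choose $R>|z|$. Dominated convergence yields $f(z)=\sum b_{k,\ell}z^k\bar z^\ell$. ∎

## §3. Strictly Hermitian Positive Definite Functions

From now on $H\ne\{0\}$ is a complex inner product space of any dimension, and $f\in\mathcal S$ is given by (1.2). Put
$$J=\{(k,\ell):b_{k,\ell}>0\},\qquad D=\{k-\ell:(k,\ell)\in J\}.$$

**Theorem 3.1.** *The function $f$ is strictly Hermitian positive definite on $H$ if and only if $(0,0)\in J$ and $D\cap(q+p\mathbb Z)$ is infinite for all integers $p\ge1$ and $q$.*

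By a *relation* we mean distinct points $z_1,\dots,z_n\in\mathbb C$ and nonzero scalars $c_1,\dots,c_n$, with $n\ge1$, such that
$$\sum_{r=1}^nc_rz_r^k\bar z_r^\ell=0\qquad\text{for all }(k,\ell)\in J. \tag{3.1}$$
Here $0^0=1$. As in [13], we first remove $H$ from the problem.

**Proposition 3.2.** *The function $f$ is strictly Hermitian positive definite on $H$ if and only if there is no relation.*

**Proof.** Each kernel $\langle x,y\rangle^k\overline{\langle x,y\rangle}{}^{\,\ell}$ is Hermitian positive definite, so it equals $\langle\Phi_{k,\ell}(x),\Phi_{k,\ell}(y)\rangle$ for some map $\Phi_{k,\ell}$. Thus
$$\sum_{r,s}c_rf(\langle x_r,x_s\rangle)\bar c_s=\sum_{(k,\ell)\in J}b_{k,\ell}\Bigl\|\sum_rc_r\Phi_{k,\ell}(x_r)\Bigr\|^2. \tag{3.2}$$
Given a relation, take $x_r=z_re$ with $e$ a unit vector. The norms in (3.2) are then the moduli of the sums in (3.1), so (3.2) vanishes.

Conversely, suppose (3.2) vanishes for distinct $x_r$ and nonzero $c_r$. Choose $y\in H$ outside the finitely many hyperplanes $(x_r-x_s)^\perp$, $r\ne s$. The numbers $z_r=\langle x_r,y\rangle$ are distinct. For $(k,\ell)\in J$, pairing the zero vector $\sum_rc_r\Phi_{k,\ell}(x_r)$ with $\Phi_{k,\ell}(y)$ gives (3.1). ∎

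Necessity comes from the examples of [13], in a reduced form.

**Proposition 3.3.** *If either condition in Theorem 3.1 fails, there is a relation.*

**Proof.** If $(0,0)\notin J$, take $n=1$, $z_1=0$ and $c_1=1$.

If some progression contains only $N<\infty$ elements of $D$, split it into $N+1$ progressions. One of them, say $q+p\mathbb Z$, misses $D$. Let $\omega=e^{2\pi i/p}$, and take $z_r=\omega^r$ and $c_r=\omega^{-rq}$ for $r=1,\dots,p$. The sum in (3.1) is $\sum_r\omega^{r(k-\ell-q)}$, which vanishes because $p\nmid k-\ell-q$. ∎

For sufficiency we quote the following theorem of Evertse [4] and of van der Poorten and Schlickewei [14]. The form stated here is contained in [5, Theorem 1.1].

**Theorem 3.4.** *Let $\Gamma$ be a finitely generated subgroup of $\mathbb C^*$, and let $m\ge1$. The equation $\gamma_1+\dots+\gamma_m=1$ has only finitely many solutions in $\Gamma^m$ for which no nonempty subsum of the left side vanishes.*

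We apply it by the usual device of splitting a sum into minimal vanishing subsums; compare [10] and [5, §5].

**Proof of Theorem 3.1.** Assume both conditions hold, and suppose there is a relation. By Propositions 3.2 and 3.3, it is enough to reach a contradiction. Since $(0,0)\in J$, the relation cannot consist of the origin alone. The origin contributes nothing to (3.1) when $k\ne\ell$. We therefore discard it, if present, and use only pairs $(k,\ell)\in J$ with $k\ne\ell$.

For such a pair, the numbers $u_r=c_rz_r^k\bar z_r^\ell$ are nonzero and sum to zero. Partition $\{1,\dots,n\}$ into *blocks*, each of which is a minimal nonempty set $B$ with $\sum_{r\in B}u_r=0$. The partition may depend on $(k,\ell)$. If $s\in B$, then
$$\sum_{r\in B\setminus\{s\}}(-u_r/u_s)=1,$$
and no nonempty subsum vanishes. Apply Theorem 3.4, for each $m<n$, to the group generated by $-1$ and all the $c_r,z_r,\bar z_r$. We obtain a finite set $E\subset\mathbb C^*$, independent of $(k,\ell)$, such that
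$$w^k\bar w^\ell\in E\qquad\text{whenever }w=z_r/z_s\text{ with }r,s\text{ in the same block.} \tag{3.3}$$

If $|w|\ne1$, taking moduli in (3.3) bounds $k+\ell$, and hence $|k-\ell|$. If $|w|=1$ and $w$ is not a root of unity, then (3.3) reads $w^{k-\ell}\in E$, which again bounds $|k-\ell|$. There are only finitely many ratios $w$. So there is an $N$ such that, when $|k-\ell|>N$, any two points in the same block have a root of unity as their ratio.

Let $I$ be the set of $r$ for which $\zeta_r=z_r/z_1$ is a root of unity. When $|k-\ell|>N$, the set $I$ is a union of blocks, so $\sum_{r\in I}u_r=0$. Dividing by $z_1^k\bar z_1^\ell$ gives
$$\sum_{r\in I}c_r\zeta_r^{\,d}=0\qquad\text{for all }d\in D\text{ with }|d|>N.$$
Choose $p\ge1$ with $\zeta_r^p=1$ for all $r\in I$. By hypothesis, these values of $d$ cover every residue class modulo $p$. Hence the identity holds for $d=0,1,\dots,p-1$. Add these $p$ identities. Since $\zeta_r=1$ only for $r=1$, we obtain $pc_1=0$, a contradiction. ∎

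**Remark 1.** For points on the unit circle, where [13] uses the Skolem–Mahler–Lech Theorem, a standard reduction to a finite field suffices. Let $a_d=\sum_rc_rz_r^d$, with the $z_r$ distinct and the $c_r$ nonzero. By Vandermonde's determinant, $a_q\ne0$ for some $q$. The subring of $\mathbb C$ generated by the $c_r$, the $z_r^{\pm1}$ and $1/a_q$ is finitely generated. Its quotient by a maximal ideal is therefore a finite field [2, Chap. 7, Exercise 6], with $p+1$ elements say. In this field $z_r^p=1$, so $a_d$ and $a_q$ have the same nonzero image whenever $d\equiv q\pmod p$. Thus $a_d\ne0$ on the whole progression $q+p\mathbb Z$.

**Remark 2.** The version of Theorem 3.1 for the unit sphere of $H$, in which the condition $(0,0)\in J$ is dropped [13, Remark 4], is therefore elementary. Write the given points as $\zeta e_j$ with $|\zeta|=1$, where the unit vectors $e_j$ span different complex lines. Then $\Phi_{k,\ell}(\zeta e_j)=\zeta^{k-\ell}\Phi_{k,\ell}(e_j)$. The Gram matrix of the vectors $\Phi_{k,\ell}(e_j)$ tends to the identity as $k+\ell\to\infty$, so these vectors are eventually linearly independent. If (3.2) vanishes, the points on each line thus satisfy $\sum c_r\zeta_r^d=0$ for all $d\in D$ with $|d|$ large. By Remark 1, this is impossible when $D$ meets every progression infinitely often. Necessity is given by the second example in Proposition 3.3.
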